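\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,manfnt,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\defini}{\textbf}

\title{On random $0/1$ matrices, their common invariant subspaces, and the generation of $M_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fill two $n\times n$ matrices with independent fair bits. Do they generate the ring of all $n\times n$ integer matrices? We prove that they do, outside an event of probability $(8+o(1))2^{-n}$. If each entry equals $1$ with probability $q\le 1/2$, how small can $q$ be? We show that the threshold has order $\log n/n$. We also treat more general entries, and pairs of random graphs.
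\end{abstract}

Two integer matrices generate $M_n(\Z)$ when they generate it modulo every prime. For random $0/1$ matrices, the prime $2$ is well understood, because the reductions are uniform. Modulo a large prime, they are very far from uniform, and there are infinitely many primes to consider. We show that all the odd primes together are exponentially less likely to cause a failure than the prime $2$ alone.

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. Two matrices \defini{generate} $M_n(\Z)$ if no proper unital subring contains both. An event holds \defini{with high probability} if its probability tends to $1$ as $n\to\infty$.

Generating pairs of matrix rings were studied by Petrenko and Sidki \cite{PS}. Two regimes of random generation are understood. The first is that of a single finite field: see Neumann and Praeger \cite{NP}, as well as \cite{KMP,SS}.
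\begin{equation}
\parbox{10.5cm}{\em For every prime $p$, two independent uniform elements of $M_n(\F_p)$ generate this ring with high probability.}
\tag{A}\label{A}
\end{equation}
The second is that of a fixed size and large entries. Kravchenko, Mazur and Petrenko \cite{KMP} treated it by a sieve in the style of Ekedahl and Poonen \cite{Ek,Po}.
\begin{equation}
\parbox{10.5cm}{\em Fix $n$. As $H\to\infty$, the proportion of pairs with entries in $[-H,H]$ that generate $M_n(\Z)$ tends to the product, over all primes $p$, of the proportions of generating pairs in $M_n(\F_p)$.}
\tag{B}\label{B}
\end{equation}
This product equals $0$ for $n=2$ and $1/(\zeta(2)^2\zeta(3))$ for $n=3$. Statement (\ref{B}) relies on the entries becoming equidistributed modulo every integer, so it says nothing about bounded entries. This leaves the following questions.
\begin{equation}
\parbox{10.5cm}{\em Among the pairs of $n\times n$ matrices with entries in $\{0,1\}$, does the proportion that generate $M_n(\Z)$ tend to $1$?}
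\tag{Q1}\label{Q1}
\end{equation}
\begin{equation}
\parbox{10.5cm}{\em How sparse can two random $0/1$ matrices be and still generate $M_n(\Z)$?}
\tag{Q2}\label{Q2}
\end{equation}
We do not claim (\ref{Q1}) as our own: as far as we recall, it goes back to \cite{KMP}. We know of no earlier answer to either question.

\begin{thm}\label{thm:dense}
Let $A$ and $B$ be independent and uniform in $\{0,1\}^{n\times n}$.

Then, for every fixed $c>3/8$,
\[
\Prob\big(A\text{ and }B\text{ do not generate }M_n(\Z)\big)=8\cdot 2^{-n}+o(c^n).
\]
\end{thm}

This settles (\ref{Q1}). The main term is the probability that the two matrices, or their transposes, share an eigenvector in $\F_2^n$. The next theorem answers (\ref{Q2}) up to a constant factor.

\begin{thm}\label{thm:sparse}
There is a constant $K$ with the following property. Let the entries of $A,B\in\{0,1\}^{n\times n}$ be independent, each equal to $1$ with probability $q=q(n)$.

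If $K\log n/n\le q\le 1/2$, then with high probability $A$ and $B$ generate $M_n(\Z)$. If $q\le(\frac12-\varepsilon)\log n/n$ for a fixed $\varepsilon>0$, then with high probability they do not.
\end{thm}

\begin{rem}
The closest results that control all primes at once concern other properties or other models. Nguyen and Wood \cite{NW} determined the limiting probability that a random rectangular integer matrix is surjective. Xiang \cite{Xi} excludes certain invariant subspaces modulo large primes in his work on the generalized spectrum of a random graph. Lu \cite{Lu} studies the lattices and common invariant subspaces attached to the adjacency matrix and the diagonal degree matrix of a random graph. We use none of their theorems. Our main external tool is Nelson's bound \cite{Ne} on zero-patterns over all fields, which extends a theorem of R\'onyai, Babai and Ganapathy \cite{RBG}.
\end{rem}

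Both theorems are proved in Section~\ref{sec:main}, from a single deterministic counting statement, Proposition~\ref{prop:fill}. Section~\ref{sec:further} deals with other distributions and with symmetric matrices.

\section{Resolution of (\ref{Q1}) and (\ref{Q2})}\label{sec:main}

Section~\ref{sec:dense} concerns (\ref{Q1}), Section~\ref{sec:sparse} concerns (\ref{Q2}), and Section~\ref{sec:rem} gathers some comments.

We assume $n\ge4$, and the constants in $O(\cdot)$ are absolute. The submatrix of $M$ with rows in $R$ and columns in $C$ is $M_{R,C}$, and $M_R$ consists of the rows in $R$. We write $A-\lambda$ for $A-\lambda\Id$, and $\adj$ for the adjugate. The empty determinant equals $1$.

\subsection{Fair bits}\label{sec:dense}

Given $A,B\in M_n(\Z)$, a \defini{stable subspace} is a subspace $0\ne W\ne F^n$ invariant under both matrices, where $F$ is any algebraically closed field.

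\begin{lem}\label{lem:burnside}
The matrices $A$ and $B$ generate $M_n(\Z)$ if and only if they have no stable subspace.
\end{lem}

\begin{proof}
A generating pair clearly has none. If the words in $A$ and $B$ span a proper subgroup of $M_n(\Z)$, the quotient maps onto some $\F_p$. These words then span a proper subalgebra of $M_n(\overline{\F}_p)$. By Burnside's theorem, a proper unital subalgebra of a matrix algebra over an algebraically closed field has a nonzero proper invariant subspace.
\end{proof}

The annihilator of a stable subspace is stable for the transposed pair. All our models are invariant under transposition. At the cost of a factor $2$ in probabilities, we may therefore restrict attention to dimensions at most $n/2$.

Theorem~\ref{thm:dense} will follow from the next proposition and a computation in $\F_2$.

\begin{prop}\label{prop:rare}
Let $A$ and $B$ be independent and uniform in $\{0,1\}^{n\times n}$.
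\begin{enumerate}
\item A stable subspace of dimension between $2$ and $n-2$ exists with probability at most $(1/4+o(1))^n$.
\item A stable line in some characteristic other than $2$ exists with probability at most $(3/8+o(1))^n$.
\end{enumerate}
\end{prop}

\noindent\textdbend\ One cannot prove this by adding up estimates over all primes. With probability $4^{-n}$, both first columns vanish, and then every prime provides a stable line. The sum thus diverges. We will instead count directly the matrices that fail in at least one characteristic.

\medskip

For $A\in M_n(\Z)$, let $g(A)$ be the maximum of $\dim_F\ker(A-\lambda)$ over all fields $F$ and all $\lambda\in F$. A \defini{pivot set} of a subspace $W\subset F^n$ is a set $I\subset[n]$ such that the coordinate projection $W\to F^I$ is bijective. Every subspace has one.

\begin{prop}\label{prop:fill}
Let $A\in\{0,1\}^{n\times n}$ satisfy $g(A)\le k\le n$. Let $I\subset[n]$ have $m$ elements, with $1\le m<n$, and set $J=[n]\setminus I$. Fix in $\{0,1\}$ all the entries of $B$ outside the block $B_{J,I}$.

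Then, there are at most $n^{O(km)}$ ways to fill this block with zeros and ones so that $A$ and $B$ have a stable subspace with pivot set $I$.
\end{prop}

The block has $m(n-m)$ entries, so the bound is strong as soon as $k$ is small compared with $n/\log n$. Its proof needs two lemmas.

Say that an integer polynomial has \defini{size} at most $D$ if its degree is at most $D$ and the absolute values of its coefficients add up to at most $2^D$. Bounds on sizes add under multiplication. A sum of $a$ polynomials of size at most $D$ has size at most $D+\log_2a$. Hence a determinant of order at most $n$ with entries of size at most $D$ has size at most $nD+n^2$.

A \defini{pattern} of $f_1,\dots,f_N\in\Z[t_1,\dots,t_s]$ is a set of the form $\{i:f_i(t)\ne0\}$, where $t\in F^s$ and $F$ is any field. The following lemma and its proof are Nelson's \cite[Theorem~2.1]{Ne}, up to the form of the bound.

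\begin{lem}\label{lem:patterns}
Let $N,D,s$ be positive integers. Any $N$ integer polynomials in $s$ variables of size at most $D$ have at most $(ND+4)^{2s+2}$ patterns.
\end{lem}

\begin{proof}
Let $r$ be the number of patterns and set $E=ND$. To each pattern $S$, attach $f_S=\prod_{i\in S}f_i$, which has size at most $E$.

The $2^r$ sums of subfamilies of $(f_S)$ are distinct. Otherwise, there would be a nonempty relation $\sum\pm f_S=0$. Take $S$ minimal for inclusion among the patterns that occur in it, and evaluate at a point with pattern $S$. The term $f_S$ is then the only nonzero one, which is absurd.

Each of these sums has coefficients bounded by $r2^E$, and only $(E+1)^s$ monomials can occur. Therefore
\[
r\le (E+1)^s(E+2+\log_2r)\le(E+4)^{s+1}\sqrt r.\qedhere
\]
\end{proof}

We will mostly use the following consequence. Let $\Delta,G_1,\dots,G_N\in\Z[t_1,\dots,t_s]$, where $N$ and all the sizes are $n^{O(1)}$. Consider the vectors $z\in\{0,1\}^N$ for which there are a field $F$ and $t\in F^s$ with
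\begin{equation}\label{star}
\Delta(t)\ne0\quad\text{and}\quad \Delta(t)z_i=G_i(t)\ \text{ for all }i.\tag{$\star$}
\end{equation}
There are at most $n^{O(s)}$ of them, since each is the indicator of a pattern of $(G_i)$.

The second lemma describes the invariant subspaces of one matrix with few parameters, by formulas that do not depend on the field.

\begin{lem}\label{lem:charts}
Let $A\in\{0,1\}^{n\times n}$ satisfy $g(A)\le k\le n$, let $m\in[n]$, and set $s=(k+1)m$.

Then, there is a list of $n^{O(km)}$ matrices $X\in\Z[t_1,\dots,t_s]^{n\times m}$, with entries of size $n^{O(1)}$, with the following property. For every algebraically closed field $F$ and every $A$-invariant subspace $W\subset F^n$ of dimension $m$, there are $X$ in the list and $t\in F^s$ such that the columns of $X(t)$ form a basis of $W$.
\end{lem}

\begin{proof}
For each $j\in[m]$, choose $\varepsilon_j\in\{0,1\}$ and two sets $R_j,C_j\subset[n]$ with $n-k$ elements. There are at most $(2n^{2k})^m$ choices, and each will give one matrix $X$.

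Let $C_j'=[n]\setminus C_j$. Introduce a variable $y_j$ and a vector $u_j$ of $k$ variables indexed by $C'_j$. Set $M_j=(A-y_j)_{R_j,C_j}$. Starting from $x_0=0$, define the columns $x_1,\dots,x_m$ of $X$ by
\begin{align*}
(x_j)_{C'_j}&=\det(M_j)\,u_j,\\
(x_j)_{C_j}&=\adj(M_j)\Big(\varepsilon_j(x_{j-1})_{R_j}-(A-y_j)_{R_j,C'_j}\,u_j\Big).
\end{align*}
Each step increases the size by $O(n^2)$, so the entries of $X$ have size $O(n^3)$.

Now let $W$ be given. Take a Jordan basis $w_1,\dots,w_m$ of the restriction of $A$ to $W$. With $w_0=0$, it satisfies
\[
(A-\lambda_j)w_j=\varepsilon_jw_{j-1},\qquad\varepsilon_j\in\{0,1\}.
\]
Since $A-\lambda_j$ has rank at least $n-k$, we can choose $R_j$ and $C_j$ such that $\delta_j:=\det(A-\lambda_j)_{R_j,C_j}\ne0$. Put $c_j=\delta_1\cdots\delta_j$, with $c_0=1$, and specialise
\[
y_j=\lambda_j,\qquad u_j=c_{j-1}(w_j)_{C'_j}.
\]
If $x_{j-1}=c_{j-1}w_{j-1}$, the rows $R_j$ of the Jordan relation show that the bracket above equals $c_{j-1}M_j(w_j)_{C_j}$. Thus $x_j=c_jw_j$. By induction, the columns of $X$ specialise to a basis of $W$.
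\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
Let $W$ be a stable subspace with pivot set $I$, and take $X$ and $t$ as in Lemma~\ref{lem:charts}. Set $\delta=\det X_I$ and $Y=X_J\adj(X_I)$. Then $\delta(t)\ne0$, and $W$ is the graph of the map $Y(t)/\delta(t)$ from $F^I$ to $F^J$. Invariance of this graph under $B$ means that, at the point $t$,
\[
\delta^2B_{J,I}=\delta\,YB_{I,I}+YB_{I,J}Y-\delta\,B_{J,J}Y.
\]
The right-hand side depends only on $X$ and on the fixed entries of $B$, and its entries have size $n^{O(1)}$. This is a system of type (\ref{star}) with $s=(k+1)m$. Each of the $n^{O(km)}$ matrices $X$ therefore accounts for at most $n^{O(km)}$ fillings.
\end{proof}

To apply Proposition~\ref{prop:fill}, we have to bound $g(A)$.

\begin{lem}\label{lem:mult}
Let $A$ be uniform in $\{0,1\}^{n\times n}$, and set $k=\lceil n^{2/3}\rceil$.

Then, $\Prob(g(A)>k)\le2^{-k^2/2}$ for $n$ large enough.
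\end{lem}

\begin{proof}
Suppose that $M=A-\lambda$ has rank $n-j$ over some field. Choose an invertible submatrix $M_{R,C}$ of order $n-j$, and let $R',C'$ be the complements of $R,C$. The Schur complement vanishes, that is,
\[
\det(M_{R,C})\,A_{R',C'}=\lambda\det(M_{R,C})\,\Id_{R',C'}+M_{R',C}\adj(M_{R,C})M_{R,C'}.
\]
Once $R$, $C$ and the entries of $A$ outside $R'\times C'$ are fixed, this is a system of type (\ref{star}) in the single variable $\lambda$. It leaves $n^{O(1)}$ possibilities for a block of $j^2$ fair bits. Hence $\Prob(g(A)=j)\le n^{2j+O(1)}2^{-j^2}$, and we sum over $j>k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
Set $k=\lceil n^{2/3}\rceil$. By Lemma~\ref{lem:mult}, the event $g(A)>k$ can be discarded.

Let $2\le m\le n/2$. Fix a set $I$ with $m$ elements, condition on $A$ and on the entries of $B$ outside $J\times I$, and apply Proposition~\ref{prop:fill}. After summing over $I$, the probability that $g(A)\le k$ and that a stable subspace of dimension $m$ exists is at most
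\[
n^{O(km)}2^{-m(n-m)}\le2^{-m(n-\eta-m)},\qquad\text{where }\eta=O(k\log n)=o(n).
\]
The function $m\mapsto m(n-\eta-m)$ is concave. For large $n$, its minimum on $[2,n/2]$ is attained at $2$ and equals $2n-o(n)$. This proves the first assertion.

Now let $v$ be a common eigenvector in characteristic other than $2$. Suppose first that its support $S$ has at most two elements. At most half of the points of $\{0,1\}^S$ are orthogonal to $v_S$. This set of points contains the restriction to $S$ of every row of $A$ or $B$ with index outside $S$. There are $O(n^2)$ choices for $S$ and for such a set of points, so this case has probability $O(n^24^{-n})$.

For larger supports, we use the following observation. \emph{If $a_1,a_2,a_3$ are nonzero and the characteristic is not $2$, an equation $a_1z_1+a_2z_2+a_3z_3=b$ has at most three solutions in $\{0,1\}^3$.} Indeed, no two solutions are adjacent in the cube. Four solutions would thus meet all twelve edges, and would form a parity class. After possibly replacing each $z_i$ with $1-z_i$, we would get $a_1+a_2=a_1+a_3=a_2+a_3=0$, hence $2a_1=0$.

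Fix a set $I$ of three indices, to be contained in the support of $v$, and an index $\ell\in I$. Let $J=[n]\setminus I$, and condition on $A$ and on the entries of $B$ outside $J\times I$. Let $x$ be one of the $n^{O(k)}$ polynomial vectors given by Lemma~\ref{lem:charts} for $m=1$. For $i\in J$ and $z\in\{0,1\}^I$, set
\[
f_{i,z}=x_\ell\,\big(z\cdot x_I+B_{\{i\},J}\,x_J\big)-x_i\,(Bx)_\ell.
\]
These polynomials do not depend on $B_{J,I}$. If $x(t)$ is an eigenvector of $B$, then for each $i\in J$ the row $B_{\{i\},I}$ lies in $Z_i=\{z:f_{i,z}(t)=0\}$.

By Lemma~\ref{lem:patterns}, there are $n^{O(k)}$ possible families $(Z_i)_{i\in J}$. We need only those arising in characteristic other than $2$ at a point where $x_I(t)$ has no zero coordinate. For them, the observation gives $|Z_i|\le3$. The rows of $B_{J,I}$ are independent. Summing over $I$, $x$ and the families, we obtain the bound $n^{O(k)}(3/8)^{n-3}$.
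\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\mathcal E$ be the event that $A$ and $B$ preserve a common line or a common hyperplane of $\F_2^n$. On $\mathcal E$, they do not generate $M_n(\Z)$.

In characteristic $2$, squaring coordinates sends stable lines to stable lines. A stable line that is not defined over $\F_2$ therefore spans a stable plane together with its image. By Lemma~\ref{lem:burnside}, Proposition~\ref{prop:rare} and transposition, failure outside $\mathcal E$ has probability at most $(3/8+o(1))^n$.

There are $2(2^n-1)$ lines and hyperplanes in $\F_2^n$. Each is preserved by both matrices with probability $4^{-(n-1)}$. The matrices preserving two distinct such subspaces form a linear space. Its codimension is $2n-3$ for a line and a hyperplane containing it, and $2n-2$ in all other cases. The Bonferroni inequalities give
\[
\Prob(\mathcal E)=2(2^n-1)4^{-(n-1)}+O\big(4^n\cdot4^{-(2n-3)}\big)=8\cdot2^{-n}+O(4^{-n}).\qedhere
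\]
\end{proof}

\subsection{Sparse bits}\label{sec:sparse}

Here the entries are independent and equal to $1$ with probability $q$. Unless stated otherwise, $K\log n/n\le q\le1/2$, where $K$ is a large absolute constant.

Proposition~\ref{prop:fill} is still available. The proof of Lemma~\ref{lem:mult}, however, is now too wasteful, because it costs little for a small block to vanish. We replace it with the following statement.

\begin{prop}\label{prop:sparsemult}
If $K$ is large enough, then $g(A)\le\lceil8\log n\rceil$ with high probability.
\end{prop}

We will show that eigenvectors have large supports, and that this makes large eigenspaces unlikely. In both steps, the number of relevant primes is controlled by a nonzero integer of moderate size that they divide, as in \cite{NW}. We begin with a variant of an observation of Odlyzko \cite{Od}.

\begin{lem}\label{lem:anti}
Let $\xi$ be a row of $A$ and let $F$ be a field.
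\begin{enumerate}
\item If $v\in F^n$ has $s\ge1$ nonzero coordinates and $a\in F$, then $\Prob(\xi\cdot v=a)\le e^{-\min(1,qs)/3}$.
\item Let $U\subset F^n$ be a subspace whose nonzero vectors all have at least $h$ nonzero coordinates. Let $r$ be a positive integer with $r\le\min(\dim U,qh)$, and let $\varphi$ be a linear form on $U$. Then,
\[
\Prob\big(\xi\cdot v=\varphi(v)\text{ for all }v\in U\big)\le(3/4)^r.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, set $U=Fv$. Sample a set $\Sigma\subset[n]$ containing each index independently with probability $2q$. We may construct $\xi$ by placing fair bits on $\Sigma$ and zeros elsewhere. Let $\rho$ be the dimension of the projection of $U$ to $F^\Sigma$. Given $\Sigma$, the equations determine $\rho$ of the fair bits in terms of the others. Both probabilities are thus at most $\mathbb E[2^{-\rho}]$.

In the first case, with $x=\min(1,qs)$, this expectation is at most $(1+e^{-2x})/2\le1-x/3\le e^{-x/3}$.

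In the second case, we may assume that $\Sigma$ contains the union of $r$ independent random sets of density $2q/r$. Reveal them one at a time. Call a step successful if it increases the dimension of the projection, or if this dimension already equals $\dim U$. While it is smaller, some nonzero $v\in U$ vanishes on the current union, and the next set meets the support of $v$ with probability at least $1-e^{-2qh/r}\ge1/2$. As $r\le\dim U$, the number $\rho$ is at least the number of successes. It therefore dominates a binomial variable with parameters $r$ and $1/2$, and $\mathbb E[2^{-\rho}]\le(3/4)^r$.
\end{proof}

\begin{lem}\label{lem:support}
If $K$ is large enough, then with high probability every eigenvector of $A$, over every field, has more than $n/200$ nonzero coordinates.
\end{lem}

\begin{proof}
Suppose that, in characteristic $p\ge0$, an eigenvector has support $S$, with $s=|S|\le n/200$. Set $M=A_{[n]\setminus S,S}$. No coordinate vanishes identically on the kernel of $M$ over the prime field of characteristic $p$. Choose a set $R$ of $2s$ rows such that $M_R$ has the same kernel as $M$, both over this field and over $\Q$.

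By a fixed rule, select a nonzero minor $\Delta$ of $M_R$ of maximal order. If $p$ is a prime not dividing $\Delta$, the kernel modulo $p$ has the same dimension as the rational kernel. It is then the reduction of the integer kernel, so we may replace $p$ with $0$. Since $|\Delta|\le s!$, the matrix $M_R$ leaves at most $n^2$ characteristics to consider.

Fix $S$ and $R$, condition on $M_R$, and fix one of these characteristics. If the situation above occurs, the kernel of $M_R$ over the algebraic closure of the prime field contains a vector with no zero coordinate. Select one as a function of $M_R$ and $p$. The other $n-3s\ge n/2$ rows of $M$ must be orthogonal to it. By Lemma~\ref{lem:anti}, the total probability is at most
\[
\sum_{1\le s\le n/200}n^2\Big(\frac{en}{s}\Big)^{3s}e^{-n\min(1,qs)/6}.
\]
A term with $qs\le1$ is at most $n^2(en)^{3s}n^{-Ks/6}$. A term with $qs>1$ is at most $n^2e^{n/10-n/6}$. The sum tends to $0$ when $K\ge60$.
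\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparsemult}]
Set $k=\lceil8\log n\rceil$, and take $K$ large enough that $k\le qn/200$. Fix $j$ with $k<j\le n$. We bound the probability that $g(A)=j$ and that the conclusion of Lemma~\ref{lem:support} holds.

To each set $R$ of $n-j+2$ rows, we attach a list of pairs $(F,\lambda)$ that depends only on $R$ and $A_R$. Let $\Theta$ be the set of complex eigenvalues of the principal submatrices of $A_{R,R}$ of order $n-j+1$. It has at most $n^2$ elements. For each $\theta\in\Theta$, proceed as follows.
\begin{itemize}
\item Put $(\mathbb C,\theta)$ in the list.
\item If $(A-\theta)_R$ has rank greater than $n-j$, select by a fixed rule one of its nonzero minors $\mu\in\Z[\theta]$ of order $n-j+1$. Let $N_\theta$ be its norm from $\Q(\theta)$ to $\Q$. Put $(\overline\F_p,\lambda)$ in the list for every prime $p$ dividing $N_\theta$ and every root $\lambda\in\overline\F_p$ of the minimal polynomial of $\theta$.
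\end{itemize}
The conjugates of $\theta$ have modulus at most $n$, so $1\le|N_\theta|\le(n!\,(n+1)^n)^n$. The list thus has $n^{O(1)}$ elements.

We claim that if $g(A)=j$, then for some $R$ and some pair $(F,\lambda)$ in its list, both $A-\lambda$ and $(A-\lambda)_R$ have rank $n-j$.

Choose $(F,\lambda)$ attaining $g(A)$, with $F=\mathbb C$ if possible, and $F=\overline\F_p$ otherwise. Let $R_0$ index $n-j$ independent rows of $A-\lambda$, and add any index to obtain $R_1$. Then $\lambda$ is an eigenvalue of $A_{R_1,R_1}$. If $F=\mathbb C$, any $R\supset R_1$ of the right cardinality proves the claim.

Otherwise, some monic irreducible factor over $\Z$ of the characteristic polynomial of $A_{R_1,R_1}$ vanishes at $\lambda$. A complex root $\theta$ of this factor comes with a morphism $\Z[\theta]\to F$ sending $\theta$ to $\lambda$. The rows $R_0$ of $A-\theta$ are independent, since their images are. As $g(A)$ is not attained over $\mathbb C$, some row $i$ of $A-\theta$ is independent of them. Take $R\supset R_1\cup\{i\}$. The selected minor $\mu$ maps to $0$ in $F$, and it divides $N_\theta$ in $\Z[\theta]$. Hence $p$ divides $N_\theta$, which proves the claim.

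Now fix $R$, condition on $A_R$, and fix a pair in the list. This determines $U=\ker(A-\lambda)_R$. We need only consider the case where $\dim U=j$ and every nonzero vector of $U$ has more than $n/200$ nonzero coordinates. For each $i\notin R$, the $i$-th row $\xi$ of $A$ must satisfy $\xi\cdot v=\lambda v_i$ for all $v\in U$. By Lemma~\ref{lem:anti}, this has probability at most $(3/4)^k\le n^{-2}$ for each of these $j-2$ independent rows. There are at most $n^{j-2}$ sets $R$, so the probability under study is at most $n^{O(1)-j}$. The sum over $j>k$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $I\subset[n]$ have $m$ elements, with $1\le m\le n/2$, and let $J$ be its complement. The expected number of ones in $B_{J,I}$ is at least $mnq/2$. By Chernoff's inequality, this block has fewer than $mnq/4$ ones with probability at most $e^{-mnq/16}\le n^{-Km/16}$. With high probability, this happens for no $I$.

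A given filling with at least $mnq/4$ ones has probability at most $q^{mnq/4}$. By Propositions~\ref{prop:fill} and~\ref{prop:sparsemult}, a stable subspace of dimension at most $n/2$ thus exists with probability at most
\[
o(1)+\sum_{m\ge1}\exp\Big(Cm\log^2n-\frac m4\,nq\log\frac1q\Big),
\]
where $C$ does not depend on $K$. The function $q\mapsto q\log(1/q)$ is concave. Looking at the endpoints of the range of $q$, we get $nq\log(1/q)\ge\frac K2\log^2n$ for large $n$. The sum tends to $0$ if $K>8C$. The first assertion follows by transposition and Lemma~\ref{lem:burnside}.

Suppose now that $q\le(\frac12-\varepsilon)\log n/n$. Independently for each $i$, the $i$-th columns of $A$ and $B$ both vanish with probability $(1-q)^{2n}$, which is at least $n^{-1+\varepsilon}$ for large $n$. With high probability, some coordinate line is therefore stable.
\end{proof}

\subsection{Remarks}\label{sec:rem}

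By Theorem~\ref{thm:dense} and its proof, a $0/1$ pair that fails to generate $M_n(\Z)$ nearly always fails modulo $2$. There is no deterministic statement of this kind, as any prime can be the only obstruction.

\begin{fact}
For every prime $p$, there is a pair of $0/1$ matrices of order $n=p+1$ that generates $M_n(\F_\ell)$ for every prime $\ell\ne p$, but not for $\ell=p$.
\end{fact}

\begin{proof}
Let $A$ be the cyclic shift of coordinates, and let $B=ve_1^{\mathsf T}$, where $v=(0,1,\dots,1)^{\mathsf T}$ and $e_1$ is the first coordinate vector. We have $A^iBA^j=(A^iv)(e_1^{\mathsf T}A^j)$. The rows $e_1^{\mathsf T}A^j$ are the coordinate forms, and the vectors $v,Av,\dots,A^{n-1}v$ have determinant $\pm p$. These products therefore span $M_n(\F_\ell)$ for $\ell\ne p$. Modulo $p$, both matrices preserve the hyperplane of vectors with sum zero.
\end{proof}

Theorem~\ref{thm:sparse} determines the order of the threshold, but not its constant. We expect the transition to occur at $\log n/(2n)$, and we do not prove this. For $q$ slightly above that value, $A$ still has polynomially many zero columns, so the conclusion of Proposition~\ref{prop:sparsemult} is false there.

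\section{Extensions of Theorem~\ref{thm:dense}}\label{sec:further}

In this section, $k=\lceil n^{2/3}\rceil$.

\subsection{Other distributions for the entries}

As in \cite{NW}, say that a random integer is \defini{$\alpha$-balanced} if it lies in any given residue class modulo any prime with probability at most $1-\alpha$.

\begin{prop}
Fix $\alpha\in(0,1/2]$. Let the entries of $A,B\in M_n(\Z)$ be independent, $\alpha$-balanced, and bounded in absolute value by $H=\exp(n^{1/4})$. They need not have the same distribution.

Then, $A$ and $B$ fail to generate $M_n(\Z)$ with probability at most $(1-\alpha+o(1))^n$.
\end{prop}

\begin{proof}
As constant polynomials, the entries have size at most $n$. Lemma~\ref{lem:charts} therefore holds with the same proof. The systems of type (\ref{star}) in the proofs of Proposition~\ref{prop:fill} and Lemma~\ref{lem:mult} still have size $n^{O(1)}$.

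Consider such a system, where $z$ is a block of $N\le n^2$ entries. Apply Lemma~\ref{lem:patterns} to the polynomials $G_i-a\Delta$, for $i\in[N]$ and integers $|a|\le H$. They have at most $\exp(O(sn^{1/4}))$ patterns. A pattern realised at a point where $\Delta\ne0$ confines each $z_i$ to a single residue class modulo a prime, or to at most one value. Hence $z$ satisfies (\ref{star}) for some $F$ and $t$ with probability at most
\[
\exp\big(O(sn^{1/4})\big)(1-\alpha)^N.
\]

With this estimate, the proof of Lemma~\ref{lem:mult} gives
\[
\Prob(g(A)>k)\le\sum_{j>k}n^{2j}\exp\big(O(n^{1/4})\big)(1-\alpha)^{j^2},
\]
which is superexponentially small in $n$. The proof of Proposition~\ref{prop:fill} bounds the probability that $g(A)\le k$ and that a stable subspace of dimension $m$ exists by
\[
\exp\big(O(kmn^{1/4})\big)(1-\alpha)^{m(n-m)}.
\]
Since $kn^{1/4}=o(n)$, the sum over $1\le m\le n/2$ is at most $(1-\alpha+o(1))^n$. We conclude by transposition and Lemma~\ref{lem:burnside}.
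\end{proof}

\subsection{Pairs of random graphs}

When $B$ is symmetric, the block $B_{J,I}$ appears on both sides of the equation used for Proposition~\ref{prop:fill}. Passing to a smaller block removes this difficulty.

\begin{prop}
Let $A$ and $B$ be the adjacency matrices of two independent uniform graphs on $[n]$.

Then, $A$ and $B$ fail to generate $M_n(\Z)$ with probability at most $(1/2+o(1))^n$.
\end{prop}

\begin{proof}
If $R$ indexes a basis of the rows of a symmetric matrix $M$, then $M_{R,R}$ is invertible. We may thus take $C=R$ in the proof of Lemma~\ref{lem:mult}. The remaining block contains $\binom j2$ independent fair bits, so $\Prob(g(A)>k)$ is again superexponentially small. Assume that $g(A)\le k$.

Let $W$ be a stable subspace of dimension $m\le n/2$, and set $m'=\min(m,\lfloor n/4\rfloor)$. We view $F^S$ as the space of vectors supported on $S$. Choose successively:
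\begin{itemize}
\item a pivot set $I$ of $W$, and a subset $I'\subset I$ with $m'$ elements;
\item a subset $I''\subset I'$ such that $W':=W+F^{I'}$ equals $W\oplus F^{I''}$;
\item a pivot set $L$ of $W'$.
\end{itemize}
There are $n^{O(m)}$ possibilities for these sets. Since $F^{I'}\subset W'$, we have $I'\subset L$. The set $R=[n]\setminus L$ is therefore disjoint from $I'$, and it has at least $n-m-m'$ elements.

Take $X$ and $t$ as in Lemma~\ref{lem:charts}. Let $X'$ be obtained from $X$ by appending the coordinate vectors indexed by $I''$. At the point $t$, let $P$ consist of the columns of $XX_I^{-1}$ indexed by $I'$, and let $Q$ be the matrix of
\[
w\longmapsto w_R-X'_R(X'_L)^{-1}w_L.
\]
The columns of $P$ lie in $W$, and $P_{I'}=\Id$. The map $Q$ vanishes on $W'$ and is the identity on $F^R$. In particular, $QBP=0$.

Write $B=B_0+E+E^{\mathsf T}$, where $E$ agrees with $B$ on $R\times I'$ and vanishes elsewhere. We have $QEP=B_{R,I'}$. We also have $QE^{\mathsf T}=0$, because the image of $E^{\mathsf T}$ lies in $F^{I'}$. Therefore
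\[
B_{R,I'}=-QB_0P.
\]
After multiplication by $\det X_I\det X'_L$, this is a system of type (\ref{star}) with $s=(k+1)m$.

For fixed index sets, the entries of $B_{R,I'}$ are independent fair bits, independent of $A$ and $B_0$. Dimension $m$ thus contributes a probability of at most $n^{O(km)}2^{-m'(n-m-m')}$. This is $2^{-m(n-2m-o(n))}$ for $m\le n/4$, and at most $2^{-n^2/16+o(n^2)}$ for $n/4<m\le n/2$. The sum over $m$ is at most $2^{-n+o(n)}$, and Lemma~\ref{lem:burnside} completes the proof.
\end{proof}

\small
\begin{thebibliography}{KMP12}

\bibitem[Eke91]{Ek} T.~Ekedahl. An infinite version of the Chinese remainder theorem. \emph{Comment. Math. Univ. St. Pauli} 40 (1991), 53--59.

\bibitem[KMP12]{KMP} R.~V.~Kravchenko, M.~Mazur and B.~V.~Petrenko. On the smallest number of generators and the probability of generating an algebra. \emph{Algebra Number Theory} 6 (2012), 243--291. arXiv:1001.2873.

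\bibitem[Lu26]{Lu} Z.~Lu. Integral saturation of adjacency-degree lattices. arXiv:2611.01838.

\bibitem[Nel18]{Ne} P.~Nelson. Almost all matroids are non-representable. \emph{Bull. London Math. Soc.} 50 (2018), 245--248. arXiv:1605.04288.

\bibitem[NP95]{NP} P.~M.~Neumann and C.~E.~Praeger. Cyclic matrices over finite fields. \emph{J. London Math. Soc.} 52 (1995), 263--284.

\bibitem[NW22]{NW} H.~H.~Nguyen and M.~M.~Wood. Random integral matrices: universality of surjectivity and the cokernel. \emph{Invent. Math.} 228 (2022), 1--76.

\bibitem[Odl88]{Od} A.~M.~Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A} 47 (1988), 124--133.

\bibitem[Poo03]{Po} B.~Poonen. Squarefree values of multivariable polynomials. \emph{Duke Math. J.} 118 (2003), 353--373.

\bibitem[PS07]{PS} B.~V.~Petrenko and S.~N.~Sidki. On pairs of matrices generating matrix rings and their presentations. \emph{J. Algebra} 310 (2007), 15--40.

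\bibitem[RBG01]{RBG} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14 (2001), 717--735.

\bibitem[SS20]{SS} D.~Sercombe and A.~Shalev. Random generation of associative algebras. arXiv:2009.01115.

\bibitem[Xia26]{Xi} Z.~Xiang. Almost all graphs are determined by their generalized spectrum. arXiv:2610.11047.

\end{thebibliography}

\end{document}
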